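\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\REF}{\mathit{REF}}

\begin{document}

\title{Power-aware scheduling for jobs of arbitrary work}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the offline tradeoff between energy and total flow under speed scaling. Earlier approximation schemes for jobs with release times assume that all jobs need the same amount of work. We remove this assumption.

For a uniprocessor, we give a fully polynomial approximation scheme that minimizes flow without exceeding the energy budget, for any convex power function. Unless P${}={}$NP, its dependence on $1/\eps$ cannot be made polylogarithmic, even when $\text{power}=\text{speed}^\alpha$ for any one fixed $\alpha>1$.

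For a multiprocessor of any size with $\text{power}=\text{speed}^\alpha$, we show how to match the optimal flow using $1+\eps$ times the energy. The extra energy is necessary, since with a strict budget the problem has no approximation scheme unless P${}={}$NP. For makespan, we give a multiprocessor scheme that respects a strict budget.
\end{abstract}

\section{Introduction}

Energy limits what a computer can do, whether it is drawn from a battery or removed from a machine room as heat. \emph{Speed scaling} saves energy by slowing the processor, at the price of delaying jobs. Bunde~\cite{bunde} studied this tradeoff for makespan and total flow. His multiprocessor algorithms, like the uniprocessor flow algorithm of Pruhs et al.~\cite{puw} that he extends, require equal-work jobs. This paper asks what can be done without that requirement.

The input is a set of jobs $J_1,\ldots,J_n$ with release times $0\le r_1\le\cdots\le r_n$ and work requirements $w_j>0$. There are $m$ identical processors with a common energy supply. Each job is assigned to one processor, where it may be preempted. If $J_j$ completes at time $C_j$, its \emph{flow} is $C_j-r_j$. The flow of a schedule is the sum of these values and its \emph{makespan} is $\max_j C_j$.

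A processor at speed $\sigma$ does $\sigma$ units of work and uses $P(\sigma)$ units of energy per unit time. The power function $P$ is nonnegative and convex with $P(0)=0$. It may be infinite above a maximum speed, so a finite list of speeds is covered by interpolating linearly. The standard choice~\cite{yds} is $P(\sigma)=\sigma^\alpha$, where we take $\alpha>1$ to be a fixed rational. By convexity, the least energy that does work $w$ in processing time $x$ is
\[ e(w,x)=xP(w/x), \]
and this is non-increasing in $x$. We set $e(0,0)=0$ and $e(w,0)=\infty$ for $w>0$.

There are three usual ways to combine the two criteria. The \emph{laptop problem} minimizes flow subject to an energy budget. The \emph{server problem} minimizes energy subject to a bound on flow. The \emph{sum problem} minimizes flow plus energy. We assume that the optimum is positive and finite. A PTAS is a $(1+\eps)$-approximation that takes polynomial time for each fixed $\eps>0$, and an FPTAS is also polynomial in $1/\eps$.

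\paragraph*{Results}
All of the following allow arbitrary work requirements and release times.
\begin{itemize}
\item On a uniprocessor, the laptop and sum problems have an FPTAS for every convex $P$. The server problem has one for $P=\sigma^\alpha$.
\item For every $\alpha$, unless P${}={}$NP, none of these three problems can be solved in time polynomial in the input length and $\log(1/\eps)$.
\item On a multiprocessor with $P=\sigma^\alpha$ and $m$ part of the input, the server and sum problems have a PTAS.
\item In the same setting, unless P${}={}$NP, the laptop problem has no PTAS and the server problem has no FPTAS.
\item Multiprocessor makespan under an energy budget has a PTAS for every convex $P$.
\end{itemize}

Section~\ref{related} reviews earlier work. Section~\ref{uni} gives the uniprocessor algorithm and Section~\ref{hard} shows that its precision cannot be greatly improved. Section~\ref{multi} treats multiprocessors, and Section~\ref{future} lists what remains open.

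\section{Related work}\label{related}

Pruhs, Uthaisombut, and Woeginger~\cite{puw} solve the uniprocessor laptop problem to arbitrary precision for equal-work jobs. For arbitrary work, they obtain a constant-factor approximation that needs $1+\eps$ times the budget. Bunde~\cite{bunde} shows that equal-work jobs can be dealt to processors cyclically, which carries the first of these results to multiprocessors. He also uses Galois theory to study whether the optimum can be written in radicals, a question about the form of the answer that is separate from the time needed to approximate it. Megow and Verschae~\cite{mv} give a uniprocessor PTAS for weighted completion time under an energy budget when all jobs arrive together.

Albers and Fujiwara~\cite{af} introduced the sum problem and solved it for equal-work jobs on a uniprocessor. For arbitrary work, the best ratio we know of comes from the online setting, where Andrew et al.~\cite{awt} showed that a variant of the algorithm of Bansal et al.~\cite{bcp} is 2-competitive. On multiprocessors, ratios that grow with $\alpha$ are due to Greiner et al.~\cite{gns} and Gupta et al.~\cite{gkp}, among others. We know of no earlier approximation scheme for any of the three problems with release times and arbitrary work.

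Barcelo et al.~\cite{barcelo} prove that the uniprocessor laptop problem is NP-hard with discrete speeds. Antoniadis et al.~\cite{aghv} recently did the same for the sum problem. These results extend to continuous speeds through piecewise linear power functions, which does not cover $\sigma^\alpha$. Our reduction in Section~\ref{hard} borrows from both papers. From the first it takes a small gadget for each \textsc{Subset Sum} item, and from the second a long background job whose completion time is pinned by a later arrival.

Several ideas come from fixed-speed scheduling. Our uniprocessor algorithm is an interval dynamic program in the style of Baptiste~\cite{baptiste}. It uses the fact, familiar from analyses such as~\cite{lr}, that jobs fall below a threshold of remaining work one at a time. Hierarchical divisions of time are used for flow by Im et al.~\cite{ilmt} and Armbruster et al.~\cite{arw}, and shifting such a division at random follows Arora~\cite{arora}. Garg and Kumar~\cite{gk} prove inapproximability for flow on fixed-speed parallel machines. We use the customary streams of tiny jobs for this purpose, but must also stop the scheduler from changing speeds.

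For multiprocessor makespan with arbitrary work, Bunde~\cite{bunde} proves NP-hardness. Pruhs et al.~\cite{psu} note that there is a PTAS when all jobs arrive together.

\section{Flow scheduling for a single processor}\label{uni}

\subsection{Properties of schedules}

We begin with three tools. The first two are also used for multiprocessors.

\begin{lemma}[\cite{horn}]\label{horn}
Jobs with given processing times can be run on one processor within given windows if and only if, for every interval, the jobs whose windows lie inside it have total processing time at most its length.
\end{lemma}

\begin{lemma}\label{scale}
Let $P=\sigma^\alpha$ and suppose some schedule has flow $F$ and energy $E$.
\begin{enumerate}
\item[(a)] For $c\ge1$, there is a schedule with flow at most $F/c$ and energy at most $c^{\alpha-1}E$.
\item[(b)] For $\delta\ge0$, there is one with flow at most $(1+n\delta)F$ and energy at most $(1+\delta)^{1-\alpha}E$.
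\item[(c)] For $0<\theta<1$, two uniprocessor schedules with energies $E_1$ and $E_2$ can be merged onto one processor, delaying no completion, with energy at most $(1-\theta)^{1-\alpha}E_1+\theta^{1-\alpha}E_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{horn} on each processor. For (a), divide the processing times by $c$ and give $J_j$ the window $[r_j,r_j+(C_j-r_j)/c]$. If this lies in $[s,t]$, then $[r_j,C_j]$ lies in $[s,s+c(t-s)]$. For (b), multiply the processing times by $1+\delta$. This adds at most $\delta F$ in total, so the windows $[r_j,C_j+\delta F]$ suffice. For (c), multiply the two sets of processing times by $1-\theta$ and $\theta$.
\end{proof}

We count exact operations on values of $P$ as single steps. This is rational arithmetic when $\alpha$ is an integer or $P$ is piecewise linear with rational data. For other $\alpha$, polynomially many bits suffice because Lemma~\ref{scale}(b) absorbs a tiny relative error in energy.

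An \emph{SRPT schedule} always gives the processor to the released, unfinished job with the least remaining work, breaking ties in favor of the smaller index. Its speed is arbitrary.

\begin{lemma}\label{srpt}
Any uniprocessor schedule can be replaced by an SRPT schedule without increasing its flow or energy.
\end{lemma}

\begin{proof}
Keep the speed function and use its integral as the clock. On this clock the processor has unit speed, so SRPT makes the $q$th completion as early as possible for every $q$~\cite{schrage}. The conversion back to real time is monotone.
\end{proof}

\subsection{The dynamic program}

Lemma~\ref{srpt} does not tell us the order of the jobs, since that depends on the speeds. However, while SRPT runs a job with more than $v$ work remaining, no job of work at most $v$ is waiting. We can therefore cut the schedule when a job's remaining work falls to $v$. That job is the only larger one which the next subproblem needs to know about.

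Rank the jobs from $1$ to $n$ by increasing work, breaking ties by index. Let $v_k$ be the work of the job of rank $k$, and let $v_0=0$. A \emph{task} is a tuple $(k,g,i,j)$ with $0\le k\le n$, $0\le i\le j\le n$, and $g\in\{\bot,k,k+1\}\setminus\{n+1\}$. Its \emph{members} are the jobs $J_l$ with $i<l\le j$ and rank at most $k$. If $g\ne\bot$, the task also has a \emph{guest}, an anonymous job of work $v_g$ that is available from the start.

A schedule for a task has \emph{summary} $(a,b,z,f)$ if it completes the members and guest within $[a,b]$, leaves $z$ units of this interval unused, and has completion times summing to at most $f$. We restrict these four numbers to multiples of a unit $\eta$. For each task and summary, our table stores the least energy given by the following rules. In them, $l$ ranges over $i,\ldots,j$ and $J_u$ is the job of rank $k$.

\begin{description}
\item[Base] ($k=0$, $g\ne1$). For $a\le b$, energy $0$ is given to the summary $(a,b,b-a,0)$ if $g=\bot$ and to $(a,b,b-a,a)$ if $g=0$.
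\item[Peel] ($g=k+1$). Take an entry for $(k,\bot,i,l)$ with summary $(a,s,z_1,f_1)$, an entry for $(k,k,l,j)$ with summary $(s,b,z_2,f_2)$, and a multiple $x$ of $\eta$ in $[0,z_1]$. The summary $(a,b,z_1+z_2-x,f_1+f_2)$ is given their total energy plus $e(v_{k+1}-v_k,x)$.
\item[Skip] ($k\ge1$, $g\ne k+1$, $u\notin(i,j]$). Copy the entries of $(k-1,g,i,j)$.
\item[Start] ($k\ge1$, $g\ne k+1$, $u\in(i,j]$). Take an entry for $(k-1,g,i,l)$ with summary $(a,s,z_1,f_1)$ and an entry for $(k-1,k,l,j)$ with summary $(s,b,z_2,f_2)$, where $s\ge r_u$. The summary $(a,b,z_1+z_2,f_1+f_2)$ is given their total energy.
\end{description}

Peel refers only to tasks with the same $k$ and $g\ne k+1$, while Skip and Start decrease $k$. Hence the recursion is well founded.

\begin{lemma}\label{sound}
Every finite entry yields a schedule with the stated summary and energy.
\end{lemma}

\begin{proof}
We use induction and concatenate the two smaller schedules. In Peel, the guest does $v_{k+1}-v_k$ work at constant speed during $x$ units of time that the first schedule leaves unused. It then becomes the guest of the second. In Start, $J_u$ is the guest of the second schedule, which is legal because $s\ge r_u$. The other two rules are immediate.
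\end{proof}

For the converse, assume $r_1=0$ and fix an SRPT schedule $S$. Its \emph{breakpoints} $0=t_0<t_1<\cdots$ are the release times and the times at which a job's remaining work first drops to some $v_k$. There are at most $n+n(n+1)/2\le2n^2$ of them, and $S$ switches jobs only at breakpoints. We \emph{stretch} time by moving $t_p$ to $\hat t_p=\eta(\lceil t_p/\eta\rceil+p)$. No interval between breakpoints gets shorter, and
\begin{equation}\label{stretch}
t_p\le\hat t_p\le t_p+2n^2\eta .
\end{equation}

Let $a\le b$ be breakpoints. We say that $S$ \emph{realizes} the task $(k,g,i,j)$ on $[a,b]$ if the members get the processor only during $[a,b]$ and, when $g\ne\bot$, some job $J_y$ acts as the guest. This means that $y\le i$, $r_y\le a$, $J_y$ has $v_g$ work remaining at time $a$, and $C_y\in[a,b]$.

\begin{lemma}\label{complete}
Suppose $S$ realizes a task on $[a,b]$. Let $z$ be the stretched length of the part of $[a,b]$ not given to the members or guest, and let $f$ be the sum of their stretched completion times. Then the entry with summary $(\hat a,\hat b,z,f)$ is at most the energy $S$ spends on these jobs during $[a,b]$.
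\end{lemma}

\begin{proof}
We use induction along the rules. Base and Skip are immediate, since a guest with $g=0$ completes exactly at $a$.

For Peel, let $s\ge a$ be the first time at which $J_y$ has $v_k$ work remaining. If $s=a$, take $l=i$. Otherwise, let $l$ be the largest index in $(i,j]$ with $r_l<s$, or $i$ if there is none. In this case $S$ runs $J_y$ at times arbitrarily close to $s$, while its remaining work still exceeds $v_k$. Every member has work at most $v_k$, so those released before $s$ are complete by $s$. In both cases $S$ realizes $(k,\bot,i,l)$ on $[a,s]$, and it realizes $(k,k,l,j)$ on $[s,b]$ with guest $J_y$.

Let $x$ be the stretched length of the time given to $J_y$ in $[a,s]$. Then $x\le z_1$ and $z=z_1+z_2-x$. Stretching shortens nothing, so $S$ spends at least $e(v_{k+1}-v_k,x)$ on $J_y$ during $[a,s]$. The rule therefore gives the claimed bound.

For Start, let $s$ be the first time at which $J_u$ gets the processor, and let $l\le j$ be the largest index with $r_l\le s$. Then $l\ge u$. Consider the guest, or any member other than $J_u$ with index at most $l$. At time $s$ it has been released and has at most $v_k$ work remaining. If it has exactly $v_k$, its index is smaller than $u$. It would thus have priority over $J_u$, so it must be complete. The members with index above $l$ are released after $s$. Hence $S$ realizes $(k-1,g,i,l)$ on $[a,s]$, and it realizes $(k-1,k,l,j)$ on $[s,b]$ with guest $J_u$. The rule applies because $\hat s\ge s\ge r_u$.
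\end{proof}

\subsection{Approximating all non-dominated schedules}

\begin{theorem}\label{list}
Let $P$ be convex and $0<\Delta\le U$. In time polynomial in $n$ and $U/\Delta$, we can compute a list of uniprocessor schedules with the following property. For every schedule with flow $F\le U$ and energy $E$, the list contains one with flow at most $F+\Delta$ and energy at most $E$.
\end{theorem}

\begin{proof}
Translate time so that $r_1=0$, and shorten to $2U$ every longer gap between consecutive release times. A schedule with flow at most $2U$ finishes all earlier jobs by the end of such a gap. These schedules therefore transfer between the two instances with the same flow and energy.

Set $\eta=\Delta/(2n^3)$ and fill in the table for all summaries whose values are at most $3n^2U$. There are $O(n^3)$ tasks, each number in a summary has $V=O(n^5U/\Delta)$ values, and the total time is $O(n^4V^8)$. List the schedules given by Lemma~\ref{sound} for the task $(n,\bot,0,n)$ that have flow at most $2U$.

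By Lemma~\ref{srpt}, we may assume that the competing schedule is an SRPT schedule. It realizes this task between time $0$ and its last completion, which occurs by time $2nU$. By Lemma~\ref{complete} and (\ref{stretch}), some entry has energy at most $E$ and flow at most $F+2n^3\eta=F+\Delta$.
\end{proof}

Taking $\Delta=\eps U/2$ and letting $U$ run through powers of two approximates any desired stretch of the tradeoff curve. A single value of $U$ suffices for each of our three problems.

\begin{theorem}\label{fptas}
On a uniprocessor, the laptop and sum problems have an FPTAS for every convex power function. The server problem has an FPTAS when $P=\sigma^\alpha$.
\end{theorem}

\begin{proof}
Let $W$ be the total work. For the laptop problem, use doubling or halving to find $X$ with $e(W,X)\le E<e(W,X/2)$. This takes $O(1+|\log X|)$ steps. Any schedule within the budget has total processing time, and hence flow, at least $X/2$. Running all jobs at speed $W/X$ is within the budget and has flow at most $nX$. Apply Theorem~\ref{list} with $U=nX$ and $\Delta=\eps X/2$.

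For the sum problem, find $X$ with $e(W,X)\le X$ and $e(W,X/2)>X/2$. The optimum then lies between $X/2$ and $(n+1)X$, and we proceed in the same way. For the server problem with bound $F$, take $U=F$ and $\Delta=\eps F$, and then apply Lemma~\ref{scale}(a) with $c=1+\eps$.
\end{proof}

\section{Hardness of minimizing flow to high precision}\label{hard}

For equal-work jobs the order is known, so the problems are convex and each further bit of precision is cheap. We now show that this fails for arbitrary work, whatever the value of $\alpha$.

\begin{theorem}\label{nphard}
Let $P=\sigma^\alpha$. Unless P${}={}$NP, none of the uniprocessor laptop, server, and sum problems has a $(1+\eps)$-approximation whose running time is polynomial in the input length and $\log(1/\eps)$.
\end{theorem}

\begin{proof}
Let $\lambda=1/(\alpha-1)$ and define the \emph{cost} of a schedule to be its flow plus $\lambda$ times its energy. Rescaling time by a constant turns this into the objective of the sum problem.

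For $\beta>0$, the function $\beta y+\lambda y^{1-\alpha}$ is minimized at $y=\beta^{-1/\alpha}$, where it has value $\phi(\beta)=\frac{\alpha}{\alpha-1}\beta^{1-1/\alpha}$ and positive second derivative. So there is $c>0$ such that, for the finitely many $\beta$ used below,
\begin{equation}\label{slack}
\beta x+\lambda e(w,x)\ \ge\ w\phi(\beta)+cw\min\{1,(x/w-\beta^{-1/\alpha})^2\}.
\end{equation}
We call $w\beta^{-1/\alpha}$ the \emph{ideal} processing time for multiplier $\beta$. Put $p=(7/2)^{-1/\alpha}$, $q=(5/2)^{-1/\alpha}$, and $\rho=\phi(7/2)-\phi(5/2)$. Since $\phi'(\beta)=\beta^{-1/\alpha}$, we have $p<\rho<q<\min\{1,2p\}$.

Take a \textsc{Subset Sum} instance with positive integers $a_1,\ldots,a_N$, total $A$, and target $t\in[0,A]$. Item $i$ becomes a \emph{gadget} of two jobs. The larger has work $2a_i$ and is released at $s_i=3\sum_{h<i}a_h$. The smaller has work $a_i$ and is released at $s_i+\rho a_i$. We add a job $J_0$ of work $w_0=c_1A$ released at time $0$, and a job $J_*$ of work $w_*=c_2A$ released at
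\[ D=w_0(3/2)^{-1/\alpha}+(2p+q)A+(q-p)t. \]
Here $c_1$ is a large constant and $c_2$ is a much larger one. Let
\[ G=w_0\phi(3/2)+w_*\phi(1)+(2\phi(5/2)+\phi(7/2))A-D/2 . \]

Consider any schedule, and let $x_0$ and $x_*$ be the processing times of $J_0$ and $J_*$. If some gadget job finishes after $J_0$, the flow is at least $2x_0+x_*-3A$. The cost is then at least $w_0\phi(2)+w_*\phi(1)-3A\ge G+1$, by the choice of $c_1$. If $J_*$ finishes before $J_0$, the flow is at least $2x_*$. The cost is then at least $w_*\phi(2)\ge G+1$, by the choice of $c_2$.

In the remaining case, let $Y$ be the total processing time of $J_0$ and the gadgets. The flow of $J_0$ is at least $Y$, and the flow of $J_*$ is at least
\[ x_*+\max\{0,Y-D\}=x_*+\tfrac12(Y-D)+\tfrac12|Y-D|. \]
Let $x$ and $x'$ be the processing times of the larger and smaller jobs of gadget $i$. Their combined flow is at least $2x+x'-\rho a_i$ if the larger finishes first, and at least $x+2x'$ otherwise.

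Adding these bounds gives multiplier $3/2$ to $J_0$ and $1$ to $J_*$. In each gadget, the first job to finish gets $7/2$ and the second gets $5/2$. By the choice of $\rho$, gadget $i$ contributes $(2\phi(5/2)+\phi(7/2))a_i$ in either order. The cost is therefore at least $G+\frac12|Y-D|$ plus the error terms from (\ref{slack}).

Let $I$ be the set of gadgets whose smaller job finishes first. With ideal processing times we would have
\[ Y-D=(q-p)\Bigl(\sum_{i\in I}a_i-t\Bigr). \]
If no subset sums to $t$, then either $|Y-D|\ge(q-p)/2$ or some job is at least $(q-p)/(4N+2)$ away from its ideal time. Every schedule then costs $G+\Omega(1/(N^2A))$.

Now suppose $\sum_{i\in I}a_i=t$, and use the ideal times. Run gadget $i$ from time $s_i$, letting the smaller job preempt the larger exactly when $i\in I$. The gadget has no idle time because $\rho<2p$, and it ends by $s_i+3a_i$. Job $J_0$ fills the gaps and finishes at $D\ge3A$, when $J_*$ starts. All the bounds are tight, so the cost is $G$. The energy $E_0$ of this schedule depends on $I$ only through $\sum_{i\in I}a_i=t$. We can thus compute $E_0$ and the flow $F_0=G-\lambda E_0$ from the instance.

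The quantities $G$, $E_0$, and $F_0$ are all $O(A)$. Hence a relative accuracy of order $1/(NA)^2$ decides \textsc{Subset Sum}, whether we minimize cost, minimize flow with budget $E_0$, or minimize energy with bound $F_0$. Finally, rounding release times up by at most $\eta$ changes the optimal flow for each budget by at most $n\eta$. So all the data can be rounded to $O(\log(NA))$ bits.
\end{proof}

\section{Multiprocessor scheduling}\label{multi}

We now let $m\le n$ be part of the input. Until Section~\ref{makespan}, the power function is $\sigma^\alpha$.

\subsection{Algorithm for the server and sum problems}

Let $\eps\le1/10$ be the reciprocal of an integer and put $\delta=\eps^\alpha$. The notation $O(\cdot)$ hides dependence on $\alpha$ only, while $O_\eps(\cdot)$ and the word ``constant'' allow dependence on $\eps$ too. Suppose we are given $F$ and $E$ such that some schedule $\OPT$ has flow at most $F$ and energy at most $E$. We will come within a factor $1+O(\eps)$ of both.

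The first step is a crude schedule. It tells us the time scale of each job and provides a fallback for awkward jobs.

\begin{lemma}\label{ref}
In polynomial time we can find a schedule $\REF$, spending energy $E_j^{\REF}$ on $J_j$, in which the penalties
\[ \pi_j=F/n+(C_j^{\REF}-r_j)+(F/E)E_j^{\REF} \]
sum to $O(F)$.
\end{lemma}

\begin{proof}
We use the random assignment of Greiner et al.~\cite{gns}. Assign the jobs to processors $\lceil\alpha\rceil$-wise independently, so that each job goes to each processor with probability at most $2/m$. A sample space of polynomial size suffices.

Run each processor at the sum of the speeds that $\OPT$ is currently giving to its jobs, and serve them in the order they complete in $\OPT$. No job is delayed. A sum of $N$ speeds satisfies $(\sum\sigma_j)^\alpha\le N^{\alpha-1}\sum\sigma_j^\alpha$. Since $\OPT$ runs at most $m$ jobs at once, $N^{\alpha-1}$ has expectation $O(1)$ given the processor of any one job. So some assignment allows flow $F$ and energy $O(E)$. Try every assignment in the sample space, applying Theorem~\ref{fptas} to the sum problem on each processor with power function $(F/E)\sigma^\alpha$.
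\end{proof}

To \emph{reject} a job is to run it as in $\REF$. At the end we merge the rejected jobs with the others, using Lemma~\ref{scale}(c) with $\theta=\eps$. We therefore \emph{charge} a rejected job flow $\pi_j$ and energy $\eps^{1-\alpha}(E/F)\pi_j$. A set of jobs is \emph{negligible} if its penalties sum to $O(\delta F)$. Rejecting such a set adds $O(\eps F)$ flow and $O(\eps E)$ energy. A random set that contains each job with probability at most $\delta$ is negligible for some outcome.

Next we divide time into a tree of \emph{cells}. Let $K=2^b$ for a large constant $b$. For some $\rho\in\{0,\ldots,b-1\}$, put $h_0=2^\rho\eps^2F/(nK)$ and $h_\ell=K^\ell h_0$. The \emph{level} of $J_j$ is the $\ell\ge1$ with $h_{\ell-1}\le\eps^2\pi_j<h_\ell$. The highest level is $L=O_\eps(\log n)$.

The cells of level $\ell$ are the intervals of a grid with spacing $h_\ell$. All the grids are shifted by the same multiple of $h_0$, which is less than $h_L$. A job \emph{fits} if $[r_j,r_j+2\pi_j/\delta]$ lies in a single cell of its level, and that cell then \emph{owns} the job.

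\begin{lemma}\label{grid}
In polynomial time we can choose $\rho$ and the shift so that the jobs that do not fit are negligible.
\end{lemma}

\begin{proof}
Choose both uniformly at random. Given $\rho$, a job of level $\ell$ fails to fit with probability at most $3\pi_j/(\delta h_\ell)$. Also, $\lceil\log_2(h_\ell/(\eps^2\pi_j))\rceil$ is uniform on $\{1,\ldots,b\}$. The failure probability is thus $O(\log(1/\eps)/b)$, which is at most $\delta$ for large $b$. There are polynomially many choices, so we try them all.
\end{proof}

We reject the jobs that do not fit. Fix a constant $\zeta\le\delta\eps^2/(2K^2)$ that is the reciprocal of an integer. Let $I$ be a cell whose $K$ children have length $h$. A \emph{range} of $I$ is a union of consecutive children. A job $J_j$ owned by $I$ is either rejected or given a range $R$ of $I$ starting no earlier than $r_j$, together with a processing time $x$. There are two kinds of processing time:
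\begin{itemize}
\item A \emph{large} time is a multiple of $\eps\zeta h$ in $(\zeta h,2|I|]$. The job then has \emph{type} $(R,x)$.
\item A \emph{small} time is a multiple of $\eps\zeta h_0/n$ in $(0,\zeta h]$. The job then has type $(R,\text{small})$.
\end{itemize}
Such a job is charged energy $e(w_j,x)$ and flow equal to the time from $r_j$ to the end of $R$. Each cell has its own types, and their number is a constant $T$. The \emph{demand} $D_\tau$ is the total processing time of the jobs of type $\tau$.

A \emph{plan} for a processor reserves some amount of time for each type. For a type $(R,x)$, the amount must be a multiple of $x$. The \emph{load} of a range $R$ of $I$ is the time reserved for those types of $I$ and its descendants whose ranges lie in $R$. The plan is \emph{$\kappa$-feasible} if every range $R$ has load at most $\kappa|R|$.

A \emph{solution} consists of a choice for every job and $m'$ plans, each followed by $g$ processors, such that these processors together reserve at least $D_\tau$ for each type $\tau$. It is \emph{good} if its charges total at most $(1+O(\eps))F$ in flow and $(1+O(\eps))E$ in energy.

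\begin{lemma}\label{exist}
There is a good solution with $g=1$, $m'=m$, and $(1+4\eps)$-feasible plans.
\end{lemma}

\begin{proof}
Reject the jobs whose flow in $\OPT$ exceeds $\pi_j/\delta$. Their penalties sum to at most $\delta F$. Every other job that fits stays on its processor. Its range runs from the first child boundary at or after $r_j$ to the first one at or after $C_j^{\OPT}+h/\eps$. Since $h\le\eps^2\pi_j$, this range lies in the owner cell and adds at most $2\eps\pi_j$ to the job's flow. Its length is at least $h/\eps$.

Consider a range $R$ of a cell $I$ on one processor. Jobs owned by descendants of $I$ that count toward $R$ are run by $\OPT$ within $R$. Jobs owned by $I$ that count toward $R$ are run within $R$ or the preceding $h$ units of time, and if there are any then $h\le\eps|R|$. Their total processing time is therefore at most $(1+\eps)|R|$.

Round each processing time up to an allowed value, which does not increase energy. Large times grow by a factor of at most $1+\eps$, and small times grow by at most $\eps h_0$ in total. Each processor now reserves exactly what its jobs need.
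\end{proof}

To search over solutions efficiently, we need few distinct plans.

\begin{lemma}\label{few}
We can compute $g$ and $m'$, with $m'=O_\eps(\log n)$ and $gm'\le(1+5\eps)m$, for which there is a good solution with $(1+4\eps)$-feasible plans.
\end{lemma}

\begin{proof}
Let $C=T(1+K/(\eps\zeta))$, $m_2=\lceil CL/\delta\rceil$, and $M=m_2/\eps$. If $m\le M$, use Lemma~\ref{exist}. Otherwise, let $g=\lceil m/M\rceil\le2m/M$, $m_1=\lceil(1+\eps)m/g\rceil$, and $m'=m_1+m_2$. These satisfy the stated bounds.

Sample $m_1$ plans independently and uniformly from those of Lemma~\ref{exist}, and keep $m_2$ \emph{spare} plans empty for now. Fix a type $\tau$ of a cell $I$ with $D_\tau>0$, and let $Z$ be the time that the sampled plans reserve for it. Its mean $\mu$ is at least $(1+\eps)D_\tau/g$, so $\gamma=\mu-D_\tau/g$ is at least $\eps\mu/2$. No plan reserves more than $2|I|$ for $\tau$, so $Z$ has variance at most $2|I|\mu$. The shortfall satisfies
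\[ \max\{0,D_\tau/g-Z\}\le(\mu-Z)^2/(4\gamma), \]
and hence has expectation at most $|I|/\eps$.

An empty plan can feasibly reserve $x$ for a type $(R,x)$ that is in use, or $h$ for a small type. Either amount is at least $\zeta|I|/K$. So the number $N(I)$ of spare plans needed to cover all the shortfalls of $I$ has expectation at most $C$.

Say that $I$ \emph{fails} if the sum of $N$ over $I$ and its ancestors exceeds $m_2$. By Markov's inequality, this has probability at most $\delta$. Fix an outcome in which the jobs owned by failed cells are negligible, and reject them. Every other cell takes the next $N(I)$ spare plans after those taken by its ancestors. Each spare plan is then used only in disjoint cells, so it is feasible.
\end{proof}

\begin{lemma}\label{search}
In polynomial time we can find a good solution with $(1+6\eps)$-feasible plans, for the $g$ and $m'$ of Lemma~\ref{few}.
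\end{lemma}

\begin{proof}
Round each job's flow charge up to a multiple of $\eps F/n$. Restrict reservations for small types to multiples of $\eps h/(K^2L)$.

We track loads approximately, from the bottom up. Cells with no owned job in their subtree have \emph{recorded load} $0$. For any other cell $I$, the \emph{estimate} for a range $R$ is the sum of the recorded loads of the children in $R$ and the reservations for types of $I$ inside $R$. The recorded load of $I$ is the estimate for all of $I$, rounded up to a multiple of $\eps|I|/L$.

We require every estimate to be at most $(1+6\eps)|R|$, which implies feasibility. Rounding up the solution of Lemma~\ref{few} meets this requirement, because each of the $L$ levels adds at most $2\eps|R|/L$.

The \emph{profile} of a cell is the multiset of its recorded loads in the $m'$ plans. Each recorded load takes one of at most $2L/\eps+1$ values, so there are at most $2^{m'+2L/\eps}=n^{O_\eps(1)}$ profiles. The plans can be permuted independently within each child. Thus a cell needs to know only the profiles of its children.

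For each of the at most $nL$ relevant cells, each profile, and each flow charge up to $O(F)$, we compute the least energy charge for the cell's subtree. This uses two inner dynamic programs.
\begin{itemize}
\item The first adds the $m'$ plans one at a time. A step chooses a recorded load for each child and a reservation for each type of the cell, and checks the estimates. The state consists of $K+1$ partial profiles and $T$ reservation totals.
\item The second adds the jobs owned by the cell one at a time. Its state consists of the $T$ demands and the flow charge, and it minimizes the energy charge.
\end{itemize}
Both have polynomially many states. We combine their results with the entries of the $K$ children whenever $g$ times each reservation total covers the demand. The cells of level $L$ are independent, and we combine them by a knapsack computation over the flow charge.
\end{proof}

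\begin{lemma}\label{round}
In polynomial time, the solution of Lemma~\ref{search} can be turned into an $m$-processor schedule with flow $(1+O(\eps))F$ and energy $(1+O(\eps))E$.
\end{lemma}

\begin{proof}
The jobs with large times go directly into the reservations for their types. Send each job with a small time to an independently chosen processor, with probability proportional to the reservation for its type. From now on, loads refer to the jobs actually placed. Call a range $R$ \emph{overloaded} on a processor if its load exceeds $(1+8\eps)|R|$. If some range of $I$ is overloaded on a processor, reject all the jobs there that $I$ owns.

Fix a job owned by $I$ and condition on its processor. If its time is small, it contributes at most $\eps|R|$ to a range $R$ of $I$, and we set this part aside. The rest of the load has mean at most $(1+6\eps)|R|$ and variance at most $2\zeta h|R|$. By Chebyshev's inequality, applied to at most $K^2$ ranges, the job is rejected with probability at most $2K^2\zeta/\eps^2\le\delta$. This bound is the expectation of a cubic polynomial in the indicators of the choices. The method of conditional expectations therefore finds an outcome whose newly rejected jobs are negligible.

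No range is overloaded afterwards, by induction on the level. Either a cell had no overloaded range on the processor, or it keeps no jobs there and the bound follows from its children. Divide all processing times by $1+8\eps$ and schedule the cells from the bottom up. Lemma~\ref{horn}, applied to the idle time left by a cell's descendants, places the cell's own jobs within their ranges.

We may have used $m+d$ processors, with $0<d\le5\eps m$. If so, take the $2d$ that use the least energy, which is at most a $10\eps$ fraction of the total. Merge them in pairs by Lemma~\ref{scale}(c) with $\theta=1/2$. Finally, merge in the rejected jobs with $\theta=\eps$. Together these steps give at most the charged flow and $1+O(\eps)$ times the charged energy.
\end{proof}

\begin{theorem}\label{ptas}
For $P=\sigma^\alpha$ and any number of processors, the server and sum problems have a PTAS.
\end{theorem}

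\begin{proof}
Let $w$ be the largest work requirement. For the server problem with bound $F$, the optimal energy lies between $e(w,F)$ and $n\,e(w,F/n^2)$. Try the powers of $1+\eps$ that cover this interval as values of $E$. Apply Lemmas~\ref{ref}--\ref{round} to each, discarding guesses for which a promised bound fails. Then use Lemma~\ref{scale}(a) to bring the flow down to $F$.

For the sum problem, the optimum lies between $G=\min_x(x+e(w,x))$ and $n^2G$. Try multiples of $\eps G$ for both $F$ and $E$.
\end{proof}

\subsection{Hardness of the laptop problem}

Theorem~\ref{ptas} matches the optimal flow for a budget $E$ using energy $(1+\eps)E$. One would like to keep to the budget instead, as we did on a uniprocessor. We show that this is impossible unless P${}={}$NP, starting from a gap version of the classical reduction to \textsc{4-Partition}~\cite{gj}.

\begin{lemma}\label{gap}
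For some $\gamma\in(0,1)$, the following is NP-hard. We are given $4m$ positive integers with total $mB$, where $B$ is an integer bounded by a polynomial in $m$. We must distinguish the case in which they split into $m$ sets of sum $B$ from the case in which at most $(1-\gamma)m$ disjoint subsets have sum $B$.
\end{lemma}

\begin{proof}
Consider 3-dimensional matching on three sets of size $q$, with each element in at least one and at most $c_0$ triples. Petrank~\cite{petrank} shows that, for some constants $c_0$ and $\gamma_0>0$, it is NP-hard to distinguish instances with a perfect matching from those in which every matching has at most $(1-\gamma_0)q$ triples. Let $m\le c_0q$ be the number of triples, and number each set $1,\ldots,q$.

We write integers with eight digits in base $10q$, most significant first. The triple $(x,y,z)$ becomes $(1;0,0,0;q-x,q-y,q-z;0)$. An element lying in $d$ triples gets one \emph{real} copy and $d-1$ \emph{dummy} copies. For the three sets, these have the forms
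\[ (1;1,0,0;x,0,0;f),\qquad(1;0,1,0;0,y,0;f),\qquad(1;0,0,1;0,0,z;f). \]
In the first set, $f$ is $0$ for a real copy and $2$ for a dummy. In the other two, it is $1$ for a real copy and $0$ for a dummy. Let $B=(4;1,1,1;q,q,q;2)$. The integers total $mB$.

A subset of sum $B$ has at most four integers, so no carries occur. It must consist of a triple and copies of its three elements, either all real or all dummy. A perfect matching thus gives a full partition. Conversely, more than $(1-\gamma)m$ disjoint subsets of sum $B$ miss fewer than $4\gamma m$ integers. Their real subsets form a matching with more than $q-4\gamma m$ triples. Take $\gamma=\gamma_0/(4c_0)$.
\end{proof}

\begin{theorem}\label{apx}
For every $\alpha$ there is a constant greater than $1$ within which the multiprocessor laptop problem is NP-hard to approximate. Unless P${}={}$NP, the multiprocessor server problem has no FPTAS.
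\end{theorem}

\begin{proof}
Take an instance from Lemma~\ref{gap}. Let $S=cB$ for a large integer constant $c$, and put $\Lambda=B+S$ and $\eta=1/(20000m^2S)$. We use $m$ processors and $N$ consecutive rounds of length $\Lambda$, where $N$ is a polynomially large perfect square chosen below.

Each round begins by releasing $4m$ \emph{items} whose work requirements are the given integers. Its last $S$ time units form a half-open \emph{stream phase}, in which $m$ \emph{stream jobs} of work $\eta$ are released at every multiple of $\eta$. The energy budget equals the total work $W=mN\Lambda$. Let $Q=mNS$ be the total work of the stream jobs.

If the partition exists, running every processor at speed $1$ gives flow at most $Q+4mNB\le(1+\gamma/100)Q$, for large $c$. Conversely, suppose a schedule within the budget has flow at most $(1+\gamma/50)Q$. We will find more than $(1-\gamma)m$ disjoint subsets of sum $B$.

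\emph{The items have little flow.} The total processing time $X$ of the stream jobs satisfies $e(Q,X)\le W=(1+1/c)Q$. For large $c$, this gives $X\ge(1-\gamma/50)Q$. The flow of the items is therefore at most $\gamma Q/25$.

\emph{The speeds are close to $1$.} Let $V$ be the work unfinished at time $H=N\Lambda$. The last $\sqrt N$ rounds release $W/\sqrt N$ work. An earlier job that is unfinished at $H$ has flow at least $\sqrt N\Lambda$ and work at most $\Lambda$. The total flow is at most $2W$, so $V\le3W/\sqrt N$.

Let $\sigma_i(t)$ be the speed of processor $i$, and let $\psi(\sigma)=\sigma^\alpha-1-\alpha(\sigma-1)$. Since $mH=W$,
\[ \sum_i\int_0^H\psi(\sigma_i)\,dt\ \le\ W-mH-\alpha(W-V-mH)\ =\ \alpha V . \]
Also $\psi(\sigma)=\Omega(\min\{|\sigma-1|,|\sigma-1|^2\})$, which implies $|\sigma-1|\le N^{-1/4}+O(N^{1/4})\psi(\sigma)$. Hence the \emph{deviation} $\sum_i\int|\sigma_i-1|\,dt$ over $[0,H]$ is $O(m\Lambda N^{3/4})$. Choose $N$ so that this is at most $N/1000$.

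\emph{Some round is typical.} Call a job \emph{alive} if it is released and unfinished, so that flow is the time integral of the number of jobs alive. Consider the $N-1$ pairs of consecutive rounds. For each of the deviation, the flow, and the flow of the items, fewer than $N/4$ pairs account for more than $8/N$ times the bound above on its total. So over some pair, the deviation is less than $0.01$, the flow accrued is at most $16mS$, and the flow accrued by items is less than $\gamma mS/3$.

Shift time so that the second round of this pair starts at $0$. There is a time $t_0$ in the first stream phase at which fewer than $\gamma m/3$ items are alive. There is a time $t_1$ in the first half of the second stream phase at which fewer than $2\gamma m/3$ are alive.

At each of the times $0$ and $t_1$, at most $0.1$ units of stream work are waiting. Otherwise, since less than $0.05$ work is done in the next $1/(40m)$ time units, more than $1/(20\eta)$ stream jobs would be alive throughout that period. They would accrue more than $25mS$ flow.

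\emph{The typical round gives the subsets.} No stream job is released in $[0,B)$, so at most $0.1$ stream work is done then. During $[B,t_1]$, the processors do at most $m(t_1-B)+0.01$ work, of which at least $m(t_1-B)-0.1$ is stream work. Each processor does within $0.01$ of $B$ work during $[0,B]$. It follows that each processor does within $0.12$ of $B$ work on items during $[0,t_1]$.

More than $(1-\gamma)m$ processors have no item alive at $t_0$ or $t_1$. On such a processor, the items run during $[0,t_1]$ were all released at time $0$ and are all completed by $t_1$. Their total work is an integer, so it equals $B$. This proves the first claim.

For the second, apply an FPTAS for the server problem with flow bound $(1+\gamma/100)Q$ and accuracy a small constant multiple of $1/n$. If the partition exists, Lemma~\ref{scale}(b) turns the output into a schedule within the budget whose flow is at most $(1+\gamma/50)Q$. This distinguishes the two cases.
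\end{proof}

\subsection{Makespan}\label{makespan}

For makespan, a strict budget causes no such difficulty. The plans above reduce to the standard rounding for release times~\cite{hs}.

\begin{theorem}
For every convex power function, nonpreemptive multiprocessor makespan under an energy budget has a PTAS.
\end{theorem}

\begin{proof}
With $X$ as in the laptop case of Theorem~\ref{fptas}, the optimal makespan lies between $\max\{r_n,X/(2m)\}$ and $r_n+X$. We can therefore guess an upper bound $H$ within a factor $1+\eps$ of it. Let $h=\eps H$ and round the release times up to multiples of $h$, which leaves at most $1/\eps+1$ distinct values. Processing times above $\eps h$ are now called large and are rounded up to multiples of $\eps^2h$. The others are small and are rounded up to multiples of $\eps h/n$.

For each release time, a plan reserves some number of slots of each large length and a multiple of $\eps h$ for the small times. It runs these reservations in order of release. Rounding an optimal schedule gives plans of makespan $(1+O(\eps))H$ and does not increase its energy.

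There is only a constant number of plans with this makespan, so we can try every multiset of $m$ of them. For each, the second inner program of Lemma~\ref{search} finds the processing times of least energy whose demands are covered. Fill the small reservations greedily, exceeding each by at most one job. This adds $O(\eps H)$ to the makespan and nothing to the energy.
\end{proof}

\section{Future work}\label{future}

Theorem~\ref{apx} needs a growing number of processors. We do not know whether the laptop problem has a PTAS on two processors, or how well it can be approximated when $m$ is part of the input. Our multiprocessor results for flow also forbid migration and rely on $P=\sigma^\alpha$. It would be interesting to lift either restriction, or to allow weighted flow.

Finally, the running times here are far from practical. The uniprocessor table is a polynomial of high degree, and the exponent in Theorem~\ref{ptas} grows very quickly with $1/\eps$. Theorems~\ref{nphard} and~\ref{apx} leave ample room to improve both.

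\end{document}
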